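\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\cN}{\mathcal N}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[Sharp distortion for the Besicovitch covering property]{Sharp distortion bounds for the Besicovitch covering property in Carnot groups of step 3 and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28C15, 49Q15, 43A80}

\begin{abstract}
We determine how close a left-invariant quasi-distance $\rho$ with the Besicovitch Covering Property (BCP) can be to a homogeneous distance $d$ on a Carnot group of step $s\geq 3$. For $\alpha\geq 1\geq\theta>0$, one can have $\min(d^\alpha,d^\theta)\lesssim\rho\lesssim d$ if and only if $\alpha>1$ and $\theta\leq s/2^{s-1}$, and $\rho$ can then be chosen to be a distance. In particular, BCP fails for every left-invariant quasi-distance that is bi-Lipschitz equivalent to $d$. This last statement extends to graded groups with two different layers that do not commute, which removes the continuity and homogeneity assumptions from a theorem of Le Donne and Rigot.
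\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Besicovitch Covering Property (BCP), see Definition~\ref{def:bcp}, is the classical tool for differentiating measures that need not be doubling. It depends on the exact shape of the balls. In the Heisenberg groups it fails for the Kor\'anyi and Carnot-Carath\'eodory distances (\cite{KR}, \cite{SW}, \cite{Rigot}) and holds for some other homogeneous distances (\cite{LR-Heis}, \cite{GR}), although all of these are bi-Lipschitz equivalent.

In Carnot groups of step 3 and higher, Le Donne and Rigot showed in \cite[Theorem~1.6]{LR-Rem} that BCP fails for homogeneous quasi-distances whose unit ball has the form $\{\sum_i c_i|p_i|^{\gamma_i}\leq 1\}$, or the analogous form with Euclidean norms on the layers. They later extended this to all continuous homogeneous quasi-distances (\cite{LR-Graded}, see Theorem~\ref{thm:LR} below). In this paper we consider arbitrary left-invariant quasi-distances. We show that BCP forces them to differ from the homogeneous ones by a power of the scale, and we find exactly which powers are possible, see Theorem~\ref{thm:main}.

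We begin with the terminology. A quasi-distance on a set $X$ is a symmetric function $\rho:X\times X\to[0,+\infty)$ that vanishes exactly on the diagonal and satisfies $\rho(p,q)\leq C(\rho(p,p')+\rho(p',q))$ for some constant $C$. No continuity or measurability is assumed. Balls are the sets $B_\rho(p,r):=\{q;\ \rho(p,q)\leq r\}$ with $r>0$. We write $f\lesssim g$ if $f\leq Cg$ for some constant $C$, and $f\approx g$ if $f\lesssim g\lesssim f$.

\begin{definition}[Besicovitch Covering Property]\label{def:bcp}
The space $(X,\rho)$ satisfies BCP if there is an integer $N$ with the following property. Whenever $A\subset X$ is bounded and $\mathcal B$ is a family of balls containing a ball centered at each point of $A$, some at most countable subfamily of $\mathcal B$ covers $A$ and covers no point of $X$ more than $N$ times.
\end{definition}

A graded group is a connected and simply connected Lie group $G$ whose Lie algebra has a given decomposition $\g=\bigoplus_{t>0}V_t$ with $[V_t,V_{t'}]\subset V_{t+t'}$. It is a Carnot group of step $s$ if $\g=V_1\oplus\dots\oplus V_s$, $V_s\neq\{0\}$ and $[V_1,V_j]=V_{j+1}$ for all $j$. We identify $G$ with $\g$ through the exponential map. Thus the identity is $0$, $p^{-1}=-p$, and subalgebras are subgroups. We denote by $\overline p_t$ the component of $p$ in $V_t$ and fix a Euclidean norm $|\cdot|$ for which the layers are orthogonal. The dilation $\delta_\lambda$ is the automorphism that acts on $V_t$ as multiplication by $\lambda^t$.

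For a left-invariant quasi-distance $\rho$ on $G$ we set $\rho(p):=\rho(0,p)$, $B_\rho(r):=B_\rho(0,r)$ and $B_\rho(+\infty):=G$. Then $\rho(p,q)=\rho(p^{-1}\cdot q)$ and $\rho(p^{-1})=\rho(p)$. A left-invariant quasi-distance $d$ is homogeneous if $d(\delta_\lambda(p))=\lambda\,d(p)$ for all $p$ and $\lambda$. All homogeneous quasi-distances on $G$ are bi-Lipschitz equivalent (\cite[Section~2]{LR-Graded}), so that
\begin{equation}\label{e:box}
d(p)\approx\max_t|\overline p_t|^{1/t}.
\end{equation}

The closest earlier result is the following.

\begin{theorem}[{\cite[Theorem 1.2]{LR-Graded}}]\label{thm:LR}
A graded group admits a continuous homogeneous quasi-distance satisfying BCP if and only if $[V_t,V_{t'}]=\{0\}$ for all $t\neq t'$.
\end{theorem}

For Carnot groups this condition means $s\leq2$. To describe what happens for $s\geq 3$, we call \emph{modulus} a nondecreasing function $\omega:[0,+\infty)\to[0,+\infty)$ that vanishes exactly at $0$ and such that $\omega(t)/t$ is nondecreasing on $(0,1]$.

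\begin{theorem}\label{thm:main}
Let $G$ be a Carnot group of step $s\geq3$, let $d$ be a homogeneous distance on $G$ and let $\omega$ be a modulus. The following are equivalent.
\begin{itemize}
\item[(i)] Some left-invariant quasi-distance $\rho$ with $\omega(d)\lesssim\rho\lesssim d$ satisfies BCP.
\item[(ii)] Some left-invariant distance $\rho$ with $\omega(d)\lesssim\rho\lesssim d$ satisfies BCP.
\item[(iii)] There is $\alpha>1$ such that $\omega(t)\lesssim\min\big(t^\alpha,\,t^{s/2^{s-1}}\big)$ for $t>0$.
\end{itemize}
\end{theorem}

For $\omega(t)=\min(t^\alpha,t^\theta)$ with $\alpha\geq1\geq\theta>0$, the admissible range is therefore
\[
\alpha>1\qquad\text{and}\qquad\theta\leq \frac{s}{2^{s-1}}.
\]
At small scales, a loss of an arbitrarily small power is enough to obtain BCP, whereas a constant or logarithmic loss is not. At large scales there is a gap, and the critical exponent is attained. This exponent equals $1$ exactly for $s=1,2$, in agreement with Theorem~\ref{thm:LR}.

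Left-invariance cannot be dropped from (i). Indeed, by Assouad's theorem \cite{Assouad} there is a bi-Lipschitz embedding $f$ of $(G,d^{1/2})$ into a Euclidean space, and $|f(p)-f(q)|^2\approx d(p,q)$ is a quasi-distance satisfying BCP.

The bi-Lipschitz case holds in all graded groups.

\begin{theorem}\label{thm:graded}
Let $d$ be a homogeneous quasi-distance on a graded group. There is a left-invariant quasi-distance $\rho\approx d$ satisfying BCP if and only if $[V_t,V_{t'}]=\{0\}$ for all $t\neq t'$. In particular, Theorem~\ref{thm:LR} remains true without the word ``continuous''.
\end{theorem}

We also obtain a consequence for measures. We say that a distance \emph{differentiates all measures} if, for every locally finite Borel measure $\mu$ and every $f\in L^1_{\rm loc}(\mu)$, the $\mu$-averages of $f$ over the balls centered at $p$ tend to $f(p)$ as the radius tends to $0$, for $\mu$-almost every $p$. By \cite{LR-Graded}, no homogeneous distance does so in step 3 and higher.

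\begin{corollary}\label{cor:diff}
Let $G$, $d$ and $\omega$ be as in Theorem~\ref{thm:main}. There is a left-invariant distance $\rho$ with $\omega(\min(d,1))\lesssim\rho\lesssim d$ that differentiates all measures if and only if $\omega(t)\lesssim t^\alpha$ on $(0,1]$ for some $\alpha>1$.
\end{corollary}

The negative results rest on Proposition~\ref{prop:drift}. BCP provides a finite set of elements by which one can multiply a point repeatedly, sometimes on the left and sometimes on the right, without leaving a given ball. When read in a Heisenberg group, this walk drifts along the center by an amount that is quadratic in one of the other coordinates of the starting point. In Section~\ref{sec:obstructions} we apply this once to get the bound at small scales, and once in each layer to get the exponent $2^{s-1}$. Section~\ref{sec:construction} contains the matching constructions.

The reduction to Heisenberg quotients of subgroups comes from \cite{LR-Rem} and \cite{LR-Graded}. The proof of Theorem~\ref{thm:LR} also uses the symmetry of the ball to compare left and right translations. Our constructions use two classical devices: the splitting into narrow cones from the Euclidean proof of BCP, and the choice of a small coefficient in each new layer to obtain the triangle inequality, as in \cite{Guivarch} and \cite{HS}.

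\section{Weak Besicovitch Covering Property and configurations}\label{sec:wbcp}

Following \cite{LR-Rem}, a \emph{family of Besicovitch balls} is a finite family of balls with a common point, none of which contains the center of another. The \emph{Weak Besicovitch Covering Property} (WBCP) holds if such families have bounded cardinality. BCP implies WBCP, as one sees by taking for $A$ the set of centers. The converse is true in doubling metric spaces (\cite[Proposition~3.7]{LR-Graded}).

In this section $\rho$ is a left-invariant quasi-distance on a graded group $G$.

\begin{definition}[Configuration]
A \emph{configuration} is a finite set $F\subset G\setminus\{0\}$ such that $\rho(a^{-1}\cdot b)>\max(\rho(a),\rho(b))$ for all distinct $a,b\in F$.
\end{definition}

If $F$ is a configuration, then the balls $B_\rho(a,\rho(a))$, $a\in F$, form a family of Besicovitch balls. Conversely, the centers of a family of at least two Besicovitch balls containing $0$ form a configuration. Hence WBCP holds if and only if configurations have bounded cardinality.

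\begin{lemma}\label{lem:max}
Let $A\subset G\setminus\{0\}$ and let $F$ have the largest cardinality among the configurations contained in $A$. Then for every $p\in A$ there is $a\in F$ such that $\rho(a^{-1}\cdot p)\leq\max(\rho(a),\rho(p))$.
\end{lemma}

\begin{proof}
If $p\in F$, take $a=p$. Otherwise use that $F\cup\{p\}$ is not a configuration.
\end{proof}

Let $\HH$ be the first Heisenberg group, that is, $\R^3$ with the law
\[
(x,y,z)\cdot(x',y',z')=\big(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\big).
\]

\begin{proposition}\label{prop:drift}
Let $H$ be a subgroup of $G$ and let $(x,y,z):H\to\HH$ be a homomorphism. Let $N\geq1$ and $0<r_0\leq\dots\leq r_{N+1}\leq+\infty$. Assume that the configurations contained in $B_\rho(r_{N+1})$ have at most $N$ elements. Then there are $k\in\{0,\dots,N\}$ and a finite set $F\subset H\cap B_\rho(r_k)$ with the following property.

Set $\sigma:=2^{-k}$ and let $M\geq1$ be an upper bound for $|x|$, $|y|$ and $|z|$ on $F$. Let $p\in H\cap B_\rho(r_{k+1})$ satisfy $x(p)=\sigma/2$ and $L:=y(p)\geq12M^2/\sigma$. Then there is a point $p^*$, obtained from $p$ by at most $L$ left or right multiplications by elements of $F\cup F^{-1}$, such that
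\begin{equation}\label{e:drift}
\rho(p^*)\leq\max_{F\cup\{p\}}\rho,\quad |x(p^*)|\leq M,\quad |y(p^*)|\leq 2L,\quad z(p^*)\leq z(p)-\frac{\sigma L^2}{32M}.
\end{equation}
\end{proposition}

\begin{proof}
The sets
\[
A_k:=\{q\in H\cap B_\rho(r_k);\ x(q)>0,\ x(q)\in2^{-k}\Z\},\qquad 0\leq k\leq N+1,
\]
increase with $k$. The largest cardinality of a configuration in $A_k$ is nondecreasing in $k$ and belongs to $\{0,\dots,N\}$. It therefore takes the same value at two consecutive indices $k$ and $k+1$. Let $F$ be a largest configuration in $A_k$. It is also a largest configuration in $A_{k+1}$.

Let $E$ be the set of those $q\in H\cap B_\rho(r_{k+1})$ for which $x(q)\in\sigma(\Z+\frac12)$. Note that $x$ does not vanish on $E$. To each $q\in E$ we associate a successor $q'$ as follows.
\begin{itemize}
\item If $x(q)>0$, apply Lemma~\ref{lem:max} to $q\in A_{k+1}$ to get $a\in F$, and set $q':=a^{-1}\cdot q$.
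\item If $x(q)<0$, apply it to $q^{-1}\in A_{k+1}$ to get $a\in F$, and set $q':=(a^{-1}\cdot q^{-1})^{-1}=q\cdot a$.
\end{itemize}
In both cases $\rho(q')\leq\max(\rho(a),\rho(q))$. Since $x(a)$ is a positive multiple of $\sigma$, we have $q'\in E$ and $|x(q')|\leq\max(|x(q)|,M)$. Moreover, $|y(q')-y(q)|\leq M$ and
\begin{equation}\label{e:step}
z(q')=z(q)-\tfrac12\,x(a)\,y(q)+\tfrac12\,x(q)\,y(a)\mp z(a).
\end{equation}
Only the sign of the last term depends on the case.

Starting from $p\in E$, take the successor $\ell:=\lfloor L/(2M)\rfloor\geq L/(4M)$ times, and call $p^*$ the last point. All points visited satisfy $\rho\leq\max_{F\cup\{p\}}\rho$, $|x|\leq M$ and $L/2\leq y\leq3L/2$. By \eqref{e:step}, each step decreases $z$ by at least $\sigma L/4-3M^2/2\geq\sigma L/8$. This gives \eqref{e:drift}.
\end{proof}

In the other direction we will use the following criterion. Recall that Lebesgue measure is a Haar measure on $G$.

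\begin{lemma}\label{lem:criterion}
Let $\rho$ be a continuous left-invariant distance for which Lebesgue measure is finite on balls and doubling. Assume that there are $c\in(0,1)$ and a finite partition of $G\setminus\{0\}$ such that $\rho(q^{-1}\cdot p)\leq\rho(p)$ whenever $p$ and $q$ are in the same class and $\rho(q)\leq c\,\rho(p)$. Then $(G,\rho)$ satisfies BCP.
\end{lemma}

\begin{proof}
Let $F$ be a nonempty configuration contained in one class and set $R:=\max_F\rho$. By assumption, $\rho>cR$ on $F$. Hence the balls $B_\rho(a,cR/2)$, $a\in F$, are disjoint subsets of $B_\rho(2R)$, and $\card F$ is bounded in terms of $c$ and the doubling constant. Summing over the classes gives WBCP. Since $(G,\rho)$ is doubling, BCP follows.
\end{proof}

Finally, we call a subset of a Euclidean space \emph{narrow} if $\langle\xi,\xi'\rangle\geq\frac12|\xi||\xi'|$ for any two of its elements. Every Euclidean space has a finite partition into narrow sets. For $\xi,\xi'$ in a narrow set we have $|\xi-\xi'|^2\leq|\xi|^2-|\xi||\xi'|+|\xi'|^2$, and therefore
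\begin{align}
|\xi-\xi'|&\leq\max(|\xi|,|\xi'|),\label{e:narrow1}\\
|\xi-\xi'|&\leq|\xi|-|\xi'|/4\qquad\text{if }|\xi'|\leq|\xi|/2.\label{e:narrow2}
\end{align}

\section{Proof of Theorem \ref{thm:main}: the obstructions}\label{sec:obstructions}

We prove here that (i) implies (iii), together with Theorem~\ref{thm:graded}. The first estimate concerns a bounded range of scales.

\begin{proposition}\label{prop:range}
Let $G$ be a graded group with $[V_u,V_v]\neq\{0\}$ for some $u<v$, let $d$ be a homogeneous quasi-distance on $G$ and let $N\geq1$. There are $c,\varepsilon>0$ with the following property. Let $\rho$ be a left-invariant quasi-distance, $0<t<T$ and $D\geq1$. Assume that
\begin{equation}\label{e:sandwich}
B_d(r)\subset B_\rho(r)\subset B_d(Dr)\qquad\text{for }t\leq r\leq T,
\end{equation}
and that the configurations for $\rho$ contained in $B_\rho(T)$ have at most $N$ elements. Then $D\geq c\,(T/t)^\varepsilon$.
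\end{proposition}

\begin{proof}
Replacing $\rho$ by $t^{-1}\rho\circ\delta_t$, we may assume that $t=1$. Choose $X\in V_u$ and $Y\in V_v$ with $Z:=[X,Y]\neq0$. Then
\[
H:=\Span(X,Y,Z)\oplus\bigoplus_{w>u+v}V_w
\]
is a subalgebra in which the last sum is an ideal. The coefficients $(x,y,z)$ of $X,Y,Z$ thus define a homomorphism $H\to\HH$. By \eqref{e:box} there is $C\geq1$ such that, for all $r\geq1$,
\begin{itemize}
\item $|x|,|y|,|z|\leq Cr^{u+v}$ on $H\cap B_d(r)$;
\item $xX+yY\in B_d(r)$ whenever $|x|\leq r^u/C$ and $|y|\leq r^v/C$.
\end{itemize}

Let $K\geq1$ be a large constant depending only on $C,u,v,N$. Set
\[
\gamma:=\frac{2(u+v)}{v-u},\qquad r_0:=1,\qquad r_{k+1}:=(KDr_k)^\gamma.
\]
Then $r_{N+1}=(KD)^{1/\varepsilon}$ with $1/\varepsilon:=\gamma+\dots+\gamma^{N+1}$, so it suffices to prove that $T<r_{N+1}$.

Assume instead that $r_{N+1}\leq T$, and let $k$, $F$, $\sigma$ be given by Proposition~\ref{prop:drift}. By \eqref{e:sandwich} we may take $M:=C(Dr_k)^{u+v}$. The radius $R:=r_{k+1}\geq K$ satisfies
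\begin{equation}\label{e:R}
R^{v-u}=K^{2(u+v)}C^{-2}M^2.
\end{equation}
Let $L:=R^v/C$ and $p:=\frac\sigma2X+LY$. For $K$ large we have $R^u\geq C$, so $p\in B_d(R)\subset B_\rho(R)$. By \eqref{e:R} we also have $L\geq12\cdot2^NM^2$ for $K$ large. We obtain a point $p^*\in H\cap B_\rho(R)\subset B_d(DR)$ satisfying \eqref{e:drift}. Since $z(p)=0$,
\[
\frac{2^{-N}R^{2v}}{32\,C^2M}\leq|z(p^*)|\leq C(DR)^{u+v}\leq MR^{u+v}.
\]
Hence $R^{v-u}\leq2^{N+5}C^2M^2$, which contradicts \eqref{e:R} for $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
If different layers commute, use Theorem~\ref{thm:LR} and \eqref{e:box}. Otherwise, suppose that $\rho\approx d$ is left-invariant and satisfies BCP. After multiplying $\rho$ by a constant, \eqref{e:sandwich} holds for all $r>0$ with a fixed $D$. Letting $T/t\to+\infty$ contradicts Proposition~\ref{prop:range}.
\end{proof}

For the rest of the paper, $G$, $s$, $d$ and $\omega$ are as in Theorem~\ref{thm:main}.

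\begin{corollary}\label{cor:small}
Let $\rho$ be a left-invariant quasi-distance with $\omega(\min(d,1))\lesssim\rho\lesssim d$. Assume that, for some $T>0$, the configurations contained in $B_\rho(T)$ have bounded cardinality. Then $\omega(t)\lesssim t^\alpha$ on $(0,1]$ for some $\alpha>1$.
\end{corollary}

\begin{proof}
We may assume that $c_0\,\omega(\min(d,1))\leq\rho\leq d$ with $c_0>0$, and that $T<c_0\,\omega(1)\leq1$. Fix $t<T$ and set $D:=t/(c_0\,\omega(t))\geq1$. Let $t\leq r\leq T$ and $\rho(p)\leq r$. Then $d(p)<1$. Either $d(p)\leq t\leq Dr$, or the definition of a modulus gives $r\geq c_0\,\omega(d(p))\geq d(p)/D$. Thus \eqref{e:sandwich} holds. Since $[V_1,V_2]\neq\{0\}$, Proposition~\ref{prop:range} gives $\omega(t)\lesssim t^{1+\varepsilon}$ for $t<T$, and hence on $(0,1]$.
\end{proof}

At large scales the quadratic drift can be iterated along the layers.

\begin{proposition}\label{prop:large}
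Let $\rho\lesssim d$ be a left-invariant quasi-distance satisfying WBCP. There is $C>0$ such that, for all large $R$, some $p\in V_s$ satisfies $\rho(p)\leq CR$ and $|p|\geq C^{-1}R^{2^{s-1}}$.
\end{proposition}

\begin{proof}
Set $G_j:=V_j\oplus\dots\oplus V_s$ and fix a nonzero linear form $\lambda_s$ on $V_s$. Since $V_{j+1}=[V_1,V_j]$, we can choose successively, for $j=s-1,\dots,2$, a vector $W_j\in V_1$ such that $\lambda_j:=\lambda_{j+1}([W_j,\cdot\,])$ is a nonzero form on $V_j$. We write $\lambda_j(p)$ for $\lambda_j(\overline p_j)$. We prove the following for $2\leq j<s$, with positive constants $c,C$ that do not depend on $g$ and may change from line to line.

\smallskip
\noindent\emph{Claim. If $g\in G_j$ and $L:=\lambda_j(g)$ is large enough, there is $g'\in G_{j+1}$ with $\lambda_{j+1}(g')\geq cL^2$ and $\rho(g')\leq C(1+\rho(g))$.}
\smallskip

The proposition follows by applying the claim $s-2$ times, starting from $g=R^2\xi$, where $\xi\in V_2$ is fixed with $\lambda_2(\xi)=1$. Indeed, $\rho(R^2\xi)\lesssim d(R^2\xi)\lesssim R$.

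To prove the claim, consider the subalgebra $H:=\R W_j\oplus G_j$. Let $x$ be the coefficient of $W_j$, and set $y:=\lambda_j$ and $z:=\lambda_{j+1}$. The bracket of $p,q\in H$ lies in $G_{j+1}$. Since $2j>j+1$, its component in $V_{j+1}$ is $x(p)[W_j,\overline q_j]-x(q)[W_j,\overline p_j]$. Therefore $(x,y,z):H\to\HH$ is a homomorphism. In particular, $z$ is a real-valued homomorphism on $G_j=\{x=0\}$. Note also that $p\mapsto\overline p_j$ is a homomorphism from $H$ to $V_j$ that vanishes on $\R W_j$.

Apply Proposition~\ref{prop:drift} with all radii equal to $+\infty$, and fix $F$, $\sigma$ and $M$, independently of $g$. For $L$ large, the point $p:=(\frac\sigma2W_j)\cdot g$ yields a point $p^*$ as in \eqref{e:drift}. Set
\[
g^*:=(-x(p^*)W_j)\cdot p^*\in G_j,\qquad q:=g\cdot(g^*)^{-1}\in G_j.
\]
We have $z(g)=z(p)-\sigma L/4$ and $z(g^*)=z(p^*)-\frac12x(p^*)y(p^*)$. Also, $\overline q_j=\overline p_j-\overline{p^*}_j$ is a sum of at most $L$ terms $\pm\overline a_j$ with $a\in F$. Using \eqref{e:drift}, three applications of the quasi-triangle inequality, and the boundedness of $\rho$ on compact sets, we get
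\begin{equation}\label{e:q}
z(q)\geq\frac{\sigma L^2}{32M}-CL,\qquad|\overline q_j|\leq CL,\qquad\rho(q)\leq C(1+\rho(g)).
\end{equation}

It remains to remove the component $\overline q_j$. Partition $V_j\setminus\{0\}$ into finitely many narrow sets $\Gamma$. For each of them choose a largest configuration in $\{a\in G_j;\ \overline a_j\in\Gamma\}$, and let $S$ be the union of these configurations. Let $\mu>0$ and $\mu'$ be the minimum and the maximum of $|\overline a_j|$ over $S$. If $h\in G_j$ and $|\overline h_j|\geq2\mu'$, then Lemma~\ref{lem:max} and \eqref{e:narrow2} give $a\in S$ such that
\[
\rho(a^{-1}\cdot h)\leq\max(\rho(a),\rho(h)),\qquad|\overline h_j-\overline a_j|\leq|\overline h_j|-\mu/4.
\]
Replacing $h$ by $a^{-1}\cdot h$ changes $z$ by at most $\max_S|z|$. Starting from $q$, after at most $CL$ such replacements we reach $h\in G_j$ with
\[
|\overline h_j|<2\mu',\qquad z(h)\geq z(q)-CL,\qquad\rho(h)\leq\max_{S\cup\{q\}}\rho.
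\]
The point $g':=(-\overline h_j)\cdot h$ lies in $G_{j+1}$ and satisfies $z(g')=z(h)$. By \eqref{e:q}, it has the properties stated in the claim.
\end{proof}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(iii)} in Theorem~\ref{thm:main}]
The bound for $t\leq1$ is Corollary~\ref{cor:small}. By \eqref{e:box}, the point $p$ of Proposition~\ref{prop:large} satisfies $d(p)\geq cR^{2^{s-1}/s}$. Hence $\omega(cR^{2^{s-1}/s})\lesssim\rho(p)\lesssim R$ for all large $R$. Since $\omega$ is nondecreasing, this gives the bound for $t\geq1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the construction}\label{sec:construction}

Since (ii) trivially implies (i), it remains to prove that (iii) implies (ii). We construct one distance for small scales and one for large scales, and then take their maximum.

Let $p_1,\dots,p_n$ be the coordinates of $p$ in an orthonormal basis adapted to the layers. The degree $\nu_i$ of $p_i$ is the index of the corresponding layer. By the Baker-Campbell-Hausdorff formula,
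\begin{equation}\label{e:bch}
p\cdot q=p+q+Q(p,q),
\end{equation}
where each coordinate $Q_i$ is a polynomial. Every monomial of $Q_i$ contains a coordinate of $p$ and a coordinate of $q$, and the degrees of its factors add up to $\nu_i$.

At small scales we lower the degrees slightly, which makes $Q$ an error term. The balls are boxes whose faces are tilted just enough to absorb this error.

\begin{proposition}\label{prop:rho0}
Let $0<\eta\leq1/4$ and $w_i:=\nu_i-2\eta(\nu_i-1)$. There are $t_0>0$ and a continuous left-invariant distance $\rho_0\leq t_0$ on $G$ such that:
\begin{itemize}
\item[(a)] $U:=\{\rho_0<t_0\}$ is a relatively compact neighborhood of $0$, and $\rho_0(p)\approx\max_i|p_i|^{1/w_i}$ on $U$;
\item[(b)] $U\setminus\{0\}$ has a finite partition such that $\rho_0(q^{-1}\cdot p)\leq\rho_0(p)$ whenever $p$ and $q$ are in the same class and $\rho_0(q)\leq\rho_0(p)/8$.
\end{itemize}
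\end{proposition}

\begin{proof}
Note that $1\leq w_i\leq s$. For $r>0$ consider the norms
\[
\|p\|_r:=\max_i\frac{|p_i|}{r^{w_i}},\qquad|p|_r:=\sum_i\frac{|p_i|}{r^{w_i}},\qquad\cN_r(p):=\|p\|_r+r^\eta|p|_r.
\]
For $p\neq0$, the function $r\mapsto\cN_r(p)$ decreases strictly from $+\infty$ to $0$. Let $\tau(p)$ be the value of $r$ at which it equals $1$, and let $\tau(0):=0$. Then $\tau$ is continuous and even, and $\tau(p)\leq r$ if and only if $\cN_r(p)\leq1$. If $0<\tau(p)\leq1$, then $1/(n+1)\leq\|p\|_{\tau(p)}\leq1$, so $\tau(p)\approx\max_i|p_i|^{1/w_i}$.

If a monomial of $Q_i$ has $k\geq2$ factors, their weights $w$ add up to $w_i+2\eta(k-1)$. Hence there is $C_0$ such that
\begin{equation}\label{e:cross}
\cN_r(Q(p,q))\leq C_0\,r^{2\eta}\min(|p|_r,|q|_r)\quad\text{if }r\leq1\text{ and }\|p\|_r,\|q\|_r\leq1.
\end{equation}
Set $C_1:=n(3+2C_0)$ and $\psi(t):=t-C_1\eta^{-1}t^{1+\eta}$. Fix $r_*\in(0,1/3]$ so small that
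\begin{equation}\label{e:rstar}
C_1r_*^\eta\leq1,\qquad4n\,r_*^{\eta/2}\leq1,\qquad\tfrac12\leq\psi'\leq1\ \text{ on }[0,3r_*].
\end{equation}
Define $\rho_0:=\psi(\min(\tau,r_*))$ and $t_0:=\psi(r_*)$. Then $U=\{\tau<r_*\}$ and (a) holds.

\smallskip
\emph{Triangle inequality.} Let $a:=\tau(p)$ and $b:=\tau(q)$. Since $\rho_0$ is even and bounded by $t_0$, it suffices to prove $\rho_0(p\cdot q)\leq\psi(a)+\psi(b)$ when $0<b\leq a<r_*$. Let $r:=a+b+C_1a^\eta b\leq a+2b\leq1$. By concavity $a(r^\eta-a^\eta)\leq\eta a^\eta(r-a)\leq a^\eta b$, and also $r^\eta\leq2a^\eta$. Using $w_i\geq1$ and \eqref{e:cross}, we get
\begin{align*}
r\,\cN_r(p)&\leq a\big(1+(r^\eta-a^\eta)|p|_a\big)\leq a+n\,a^\eta b,\\
r\,\cN_r(q)&\leq b\big(1+r^\eta|q|_b\big)\leq b+2n\,a^\eta b,\\
r\,\cN_r(Q(p,q))&\leq C_0\,r^{2\eta}\,b\,|q|_b\leq2nC_0\,a^\eta b.
\end{align*}
The right-hand sides add up to $r$, so $\tau(p\cdot q)\leq r$. Since $(a+b)^{1+\eta}-a^{1+\eta}-b^{1+\eta}\geq\eta\,a^\eta b$, we conclude that
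\[
\rho_0(p\cdot q)\leq\psi(r)\leq\psi(a+b)+C_1a^\eta b\leq\psi(a)+\psi(b).
\]

\smallskip
\emph{Proof of} (b). For $p\in U\setminus\{0\}$, define $e_i(p)\in[w_i,+\infty]$ by $|p_i|=\tau(p)^{e_i(p)}$. The class of $p$ is given by the following data, which take finitely many values:
\begin{itemize}
\item the signs of the coordinates $p_i$;
\item the set $J:=\{i;\ |p_i|\geq\tau(p)^{w_i}/2\}$;
\item for each $i$, whether $e_i(p)\geq s$ and, if not, the integer $\lfloor2s\,e_i(p)/\eta\rfloor$.
\end{itemize}
Let $p$ and $q$ be as in (b). Write $\tau(p)=R$ and $\tau(q)=uR$. By \eqref{e:rstar} we have $u\leq1/4$, hence $\|q\|_R\leq1/4$, and also $\|p\|_R\geq1-nR^\eta\geq3/4$.

If $i\in J$, then $u^sR^{w_i}/2\leq|q_i|\leq|p_i|$ and $|p_i-q_i|=|p_i|-|q_i|$. If $i\notin J$, then $|p_i-q_i|\leq\max(|p_i|,|q_i|)\leq R^{w_i}/2$. Therefore
\begin{equation}\label{e:maxpart}
\|p-q\|_R\leq\|p\|_R-u^s/2.
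\end{equation}

Next we check that
\begin{equation}\label{e:overshoot}
|q_i|>|p_i|\quad\Longrightarrow\quad|q_i|R^{-w_i}\leq R^{-\eta/2}u^s.
\end{equation}
If $e_i(q)\geq s$, this follows from $|q_i|\leq(uR)^s$. Otherwise $e_i(p)<e_i(q)+\eta/(2s)$, so that
\[
(uR)^{e_i(q)}=|q_i|>|p_i|>R^{e_i(q)+\eta/(2s)}.
\]
Thus $u\geq u^{e_i(q)}>R^{\eta/(2s)}$. Then $R^{-\eta/2}u^s>1\geq\|q\|_R$, and \eqref{e:overshoot} holds again.

Since $|p_i-q_i|=|p_i|-|q_i|$ whenever $|q_i|\leq|p_i|$, it follows from \eqref{e:overshoot} that
\[
|p-q|_R\leq|p|_R-|q|_R+2nR^{-\eta/2}u^s.
\]
Together with \eqref{e:cross}, \eqref{e:rstar} and \eqref{e:maxpart}, this gives
\[
\cN_R(q^{-1}\cdot p)\leq1-u^s\big(\tfrac12-2nR^{\eta/2}\big)-R^\eta|q|_R\,(1-C_0R^\eta)\leq1.
\]
Hence $\tau(q^{-1}\cdot p)\leq R$, which proves (b).
\end{proof}

At large scales we square the gauge each time a layer is added. Set $m_j:=2^{j-1}$.

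\begin{proposition}\label{prop:rhoinfty}
There is a continuous left-invariant distance $\rho_\infty$ on $G$ such that:
\begin{itemize}
\item[(a)] $\rho_\infty(p)\approx|p|$ on each compact set, and $1+\rho_\infty(p)\approx1+\max_j|\overline p_j|^{1/m_j}$ on $G$;
\item[(b)] there are $c\in(0,1)$ and a finite partition of $G$ such that $\rho_\infty(q^{-1}\cdot p)\leq\rho_\infty(p)$ whenever $p$ and $q$ are in the same class and $\rho_\infty(q)\leq c\,\rho_\infty(p)$.
\end{itemize}
\end{proposition}

\begin{proof}
With constants $\kappa_j\in(0,1]$ to be chosen, define $g_1(p):=|\overline p_1|$ and
\[
h_j:=2g_j+g_j^2,\qquad g_{j+1}(p):=\tfrac12h_j(p)+\max\big(\tfrac12h_j(p),\,\kappa_j|\overline p_{j+1}|\big).
\]
Let $\Phi_j(t):=(1+t)^{m_j}-1$ and $\rho_j:=\Phi_j^{-1}\circ g_j$. The functions $g_j$ and $\rho_j$ are continuous and even. We have $h_j=\Phi_{j+1}\circ\rho_j$ and $g_{j+1}\geq h_j\geq g_j$, hence $\rho_{j+1}\geq\rho_j$. By induction,
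\begin{equation}\label{e:size}
g_j(p)\approx\sum_{i\leq j}\big(|\overline p_i|+|\overline p_i|^{2^{j-i}}\big).
\end{equation}
We choose the constants $\kappa_j$ so that the following hold for $1\leq j\leq s$.
\begin{itemize}
\item[$(T_j)$] $\rho_j(p\cdot q)\leq\rho_j(p)+\rho_j(q)$ for all $p,q\in G$.
\item[$(D_j)$] There are $c_j\in(0,1)$ and a finite partition of $G$ such that
\[
g_j(q^{-1}\cdot p)\leq g_j(p)-c_j\,g_j(q)
\]
whenever $p$ and $q$ are in the same class and $g_j(q)\leq c_j\,g_j(p)$.
\end{itemize}
Then $\rho_\infty:=\rho_s$ is as required. Indeed, (a) follows from \eqref{e:size}, and (b) follows from $(D_s)$ because $\Phi_s(c_st)\leq c_s\Phi_s(t)$.

Property $(T_1)$ is clear. Property $(D_1)$ holds with $c_1=1/4$ by \eqref{e:narrow2}, using a partition of $V_1$ into narrow sets. Assume $(T_j)$ and $(D_j)$ for some $j<s$. We abbreviate
\[
g:=g_j,\quad h:=h_j,\quad f:=g_{j+1},\quad c:=c_j,\quad\kappa:=\kappa_j,\quad\Phi:=\Phi_{j+1},
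\]
and set $\zeta(p):=\kappa\,\overline p_{j+1}$. If $P$ denotes the component of $Q$ in $V_{j+1}$, then $\zeta(p\cdot q)=\zeta(p)+\zeta(q)+\kappa P(p,q)$.

Let $a:=\rho_j(p)$ and $b:=\rho_j(q)$. We claim that, with $C$ independent of $\kappa$,
\begin{align}
|P(p,q)|&\leq C\,ab\,(1+a+b)^{m_{j+1}-2},\label{e:P1}\\
|P(-q,p)|&\leq C\,g(q)\,\big(1+g(p)+g(q)\big).\label{e:P2}
\end{align}
Indeed, $P$ involves only the layers $i\leq j$. For these we have
\[
|\overline p_i|\lesssim g_i(p)\leq\Phi_i(a)\lesssim a(1+a)^{m_i-1},
\]
and likewise for $q$. Since $m_i+m_l\leq m_{i+l}$, the description of the monomials in \eqref{e:bch} gives \eqref{e:P1}. For \eqref{e:P2}, bound one coordinate of $q$ in each monomial by a constant times $g(q)$. The other factors have total degree at most $j$, so their product is at most a constant times $(1+\max(a,b))^{m_j}=1+\max(g(p),g(q))$.

\smallskip
\emph{Proof of $(T_{j+1})$.} The function
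\[
\Delta(a,b):=\Phi(a+b)-\Phi(a)-\Phi(b)=\int_0^a\!\!\int_0^b\Phi''(t+t')\,dt\,dt'
\]
is nondecreasing in each variable, and $ab(1+a+b)^{m_{j+1}-2}\lesssim\Delta(a,b)$. By \eqref{e:P1} and \eqref{e:P2} we can fix $\kappa$ so small that, for all $p$ and $q$,
\begin{equation}\label{e:kappa}
\kappa|P(p,q)|\leq\tfrac12\Delta(a,b),\qquad\kappa|P(-q,p)|\leq\tfrac c8\,g(q)\big(1+g(p)+g(q)\big).
\end{equation}
Let $A:=\rho_{j+1}(p)\geq a$ and $B:=\rho_{j+1}(q)\geq b$, and note that $f=\max(h,\frac12h+|\zeta|)$. By $(T_j)$ we have $h(p\cdot q)\leq\Phi(a+b)\leq\Phi(A+B)$. Moreover,
\begin{align*}
\tfrac12h(p\cdot q)+|\zeta(p\cdot q)|&\leq\tfrac12\Phi(a)+|\zeta(p)|+\tfrac12\Phi(b)+|\zeta(q)|+\Delta(a,b)\\
&\leq\Phi(A)+\Phi(B)+\Delta(A,B)=\Phi(A+B).
\end{align*}
Thus $f(p\cdot q)\leq\Phi(A+B)$, which is $(T_{j+1})$.

\smallskip
\emph{Proof of $(D_{j+1})$.} Let $p$ and $q$ be in the same class for $(D_j)$, and set $p':=q^{-1}\cdot p$. We first record two estimates.

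If $g(q)\leq c\,g(p)$, set $E:=c\,g(q)(2+g(p))$. Since
\[
h(p)-h(p')=\big(g(p)-g(p')\big)\big(2+g(p)+g(p')\big),
\]
property $(D_j)$ and \eqref{e:kappa} give
\begin{equation}\label{e:caseA}
h(p')\leq h(p)-E,\qquad\kappa|P(-q,p)|\leq E/4,\qquad E\geq c\,h(q).
\end{equation}
If $g(q)>c\,g(p)$, then $(T_j)$ gives $g(p')\leq\Phi_j(2\max(a,b))\leq2^{m_j}g(q)/c$. With \eqref{e:kappa}, this yields a constant $C'\geq1$, independent of $p$ and $q$, such that
\begin{equation}\label{e:caseB}
h(p')+\kappa|P(-q,p)|\leq C'h(q).
\end{equation}

Set $K:=8C'$ and $c_{j+1}:=c^2/(16(K+1))$. Refine the partition so that, on each class, $\zeta$ takes its values in a narrow set, and either $|\zeta|\leq Kh$ everywhere or $|\zeta|>Kh$ everywhere. Let $p$ and $q$ be in the same new class, with $f(q)\leq c_{j+1}f(p)$. Write $f=\frac12h+v$, where $v:=\max(\frac12h,|\zeta|)\geq\frac12f$. Note that
\begin{equation}\label{e:zetaq}
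|\zeta(q)|\leq f(q)\leq f(p)/4\leq v(p)/2.
\end{equation}

\emph{Case 1: $|\zeta|\leq Kh$ on the class.} Then $h\leq f\leq(K+1)h$ at $p$ and at $q$. Hence $h(q)\leq c^2h(p)$, which implies $g(q)\leq c\,g(p)$, and \eqref{e:caseA} applies. By \eqref{e:narrow1} and \eqref{e:zetaq} we have $|\zeta(p)-\zeta(q)|\leq v(p)$, so $v(p')\leq v(p)+E/4$. Therefore
\[
f(p')\leq f(p)-\frac E4\leq f(p)-\frac{c}{4(K+1)}f(q).
\]

\emph{Case 2: $|\zeta|>Kh$ on the class.} Then $v=|\zeta|$ at $p$ and at $q$. By \eqref{e:narrow2} and \eqref{e:zetaq},
\[
|\zeta(p)-\zeta(q)|\leq v(p)-v(q)/4.
\]
If \eqref{e:caseA} applies, we also have $\frac12h(p')\leq\frac12h(p)\leq\frac12v(p)\leq v(p)-v(q)/4$. Thus $v(p')\leq v(p)-v(q)/4+E/4$, and $f(p')\leq f(p)-v(q)/4$. If \eqref{e:caseB} applies, then
\[
f(p')\leq h(p')+|\zeta(p')|\leq v(p)-v(q)/4+C'h(q)\leq f(p)-v(q)/8.
\]
Either way, $f(p')\leq f(p)-f(q)/16$.

In both cases $f(p')\leq f(p)-c_{j+1}f(q)$, and the induction is complete.
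\end{proof}

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(ii)} in Theorem~\ref{thm:main}]
Given $\alpha>1$, choose $\eta\in(0,1/4]$ with $(1-2\eta)\alpha\geq1$. Let $\rho_0$, $t_0$, $U$ and $\rho_\infty$ be given by Propositions~\ref{prop:rho0} and~\ref{prop:rhoinfty}. Since $w_i\geq1$, there is $\lambda>0$ such that $\lambda\rho_\infty\leq\rho_0$ on $U$. The left-invariant distance
\[
\rho:=\max(\rho_0,\lambda\rho_\infty)
\]
equals $\rho_0$ on $U$ and $\max(t_0,\lambda\rho_\infty)$ on $G\setminus U$. Hence
\begin{equation}\label{e:final}
\rho(p)\approx\max_i|p_i|^{1/w_i}\ \text{ on }U,\qquad\rho(p)\approx\max_j|\overline p_j|^{1/m_j}\ \text{ on }G\setminus U.
\end{equation}
We have $1\leq\nu_i/w_i\leq\alpha$ and $s/m_s\leq j/m_j\leq1$. Comparing \eqref{e:final} with \eqref{e:box}, we get
\begin{equation}\label{e:holder}
\min\big(d^\alpha,d^{\,s/2^{s-1}}\big)\lesssim\rho\lesssim d,
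\end{equation}
and so $\omega(d)\lesssim\rho\lesssim d$ by (iii).

It remains to check the assumptions of Lemma~\ref{lem:criterion}. By \eqref{e:final}, the measure of $B_\rho(r)$ is comparable to one power of $r$ for $r\leq1$ and to another for $r\geq1$. Thus Lebesgue measure is doubling. Partition $U\setminus\{0\}$ as in Proposition~\ref{prop:rho0} and $G\setminus U$ as in Proposition~\ref{prop:rhoinfty}, with $c$ the constant given there. Let $p$ and $q$ be in the same class, with $\rho(q)\leq\min(c,1/8)\,\rho(p)$.

If $p,q\in U$, then $\rho_0(q^{-1}\cdot p)\leq\rho_0(p)<t_0$. Hence $q^{-1}\cdot p\in U$ and $\rho(q^{-1}\cdot p)\leq\rho(p)$. If $p,q\notin U$, then $\rho(p)>\rho(q)\geq t_0$. Hence $\rho(p)=\lambda\rho_\infty(p)$ and $\rho_\infty(q)\leq c\,\rho_\infty(p)$, which gives $\rho(q^{-1}\cdot p)\leq\max(t_0,\lambda\rho_\infty(p))=\rho(p)$. Thus $(G,\rho)$ satisfies BCP.
\end{proof}

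\begin{proof}[Proof of Corollary~\ref{cor:diff}]
We use the following theorem of Preiss (\cite{Preiss}, see also \cite[Theorem~5.12]{Rigot-survey}). The distance of a complete separable metric space $X$ differentiates all measures if and only if $X$ is a countable union of sets $X_k$ for which there are $N_k<+\infty$ and $r_k>0$ such that every family of Besicovitch balls with centers in $X_k$ and radii less than $r_k$ has at most $N_k$ members.

A distance $\rho$ with $\omega(\min(d,1))\lesssim\rho\lesssim d$ is uniformly equivalent to $d$, hence complete and separable. If $\omega(t)\lesssim t^\alpha$ on $(0,1]$ with $\alpha>1$, the distance in \eqref{e:holder} satisfies these bounds and WBCP, so it differentiates all measures.

Conversely, assume that $\rho$ differentiates all measures. By Baire's theorem, the closure of some $X_k$ contains a ball $B_\rho(o,T)$, and we may take $T<r_k$. Let $F\subset B_\rho(T)$ be a configuration. The points $p_a:=o\cdot a$, $a\in F$, satisfy
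\[
0<\rho(o,p_a)<r_k,\qquad\rho(p_a,p_b)>\max(\rho(o,p_a),\rho(o,p_b))\quad(a\neq b).
\]
These inequalities are strict, so they persist when each $p_a$ is replaced by a sufficiently close point of $X_k$. The balls $B_\rho(p_a,\rho(o,p_a))$ then form a family of Besicovitch balls centered in $X_k$, whence $\card F\leq N_k$. Corollary~\ref{cor:small} concludes the proof.
\end{proof}

\end{document}
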